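\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\title{\textbf{Bargaining with Mechanisms Beyond Two Types}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two privately informed players bargain over a good, and the proposer may offer any mechanism. Equilibrium payoffs are known to be unique when one player is informed, and ex ante payoffs are known to be unique when each player has two types. We show that uniqueness ends there. We let one player have two types and the other any finite number, with a common highest value. On an open set of priors, nonempty already with three types, we characterize the limit of equilibrium payoffs as the players become patient. It consists of all incentive-feasible payoffs that give the first player his share of his own value and the second her share of her monopoly payoff. Three conclusions follow. First, ex ante payoffs are indeterminate. Second, a player can receive less than his random monopoly payoff. Finally, agreement can be delayed at a cost that does not vanish as offers become frequent.
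\end{abstract}

\section{Introduction}

Negotiators often propose a procedure instead of a price. Partners suggest a buy-sell clause, a buyer submits a schedule of quantities and payments, and heirs agree to bid for an estate. A procedure can be attractive to the other side whatever that side believes about the proposer. It may therefore escape the punishment by beliefs that gives price bargaining so many equilibria.

Does the freedom to propose procedures make bargaining under incomplete information determinate? P\k{e}ski (2022) shows that it does when only one player has private information. The unique payoffs are those of \emph{random monopoly}: each player is given the good, with probability equal to his bargaining power, and may sell it on his own terms. P\k{e}ski (2024) turns to two-sided private information. When each player has two types, he finds that ex ante payoffs are again unique, and that random monopoly payoffs are lower bounds. This leaves open whether these conclusions hold for larger type spaces, and hence whether mechanism offers provide a general solution to two-sided bargaining.

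We answer this question in the negative, and we find the equilibrium set that replaces the unique prediction. In our model, two players with independent private values bargain over one good. In each period one of them is drawn to propose a finite mechanism. Player 1 has two types, player 2 has any finite number, and their highest values coincide.

Theorem~\ref{thm} characterizes the limit of equilibrium payoffs for an open set of priors. A payoff vector belongs to the limit if and only if (i) it is incentive feasible, (ii) each type of player 1 receives at least his bargaining power times his own value, and (iii) each type of player 2 receives at least her random monopoly payoff. Player 2 thus keeps the guarantee she has with two types. Player 1 can lose all of his monopoly rent, and nothing pins down the remaining surplus.

\paragraph{Applications.}
We draw three consequences. First, ex ante payoffs are not unique, even in the limit and even when player 2 has only three types. Second, the random monopoly bound fails. In an example with values in $\{0,1,2\}$, player 1's limit payoffs fill the interval $[0.75,0.9375]$, while his random monopoly payoff is $0.7875$. Third, there are equilibria with substantial delay. We also record what survives at every prior: the lower bounds of Theorem~\ref{thm} always hold, and some equilibrium always respects both random monopoly bounds.

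\paragraph{Related Literature.}
The search for a solution to bargaining with incomplete information goes back to Harsanyi and Selten (1972) and Myerson (1984). Ausubel, Cramton and Deneckere (2002) survey games with price offers. Inderst (2003) allows menus with one-sided information, and de Clippel, Fanning and Rozen (2022) obtain Myerson's solution when types become verifiable. Closest to us are P\k{e}ski (2022, 2024), from whom we take the game, the random monopoly benchmark, and the method of deriving lower bounds from offers that cannot be refused. That method adapts Shaked and Sutton (1984). With one-sided information and a pie of more than two parts, P\k{e}ski (2019) finds an equilibrium in which the informed player falls below her complete-information payoff. Our negative results need only a single good.

Each proposer in our game is an informed principal. We choose off-path beliefs by the fixed-point method of Myerson (1983) and Maskin and Tirole (1990, 1992), and we use a version of the latter's Rothschild--Stiglitz--Wilson contract. Here the responder's outside option is an equilibrium object. Our main construction chooses it so that, whatever is offered, either all of her types reject or her low types leave.

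Finally, we use two tools from implementation. One of our offers lets a player select a menu for the other, so that incentives are Bayesian for the first and dominant for the second, as in Thereze and Vaidya (2025). We make its outcome unique with the unraveling device of Abreu and Matsushima (1992).

\section{A model of bargaining with mechanisms}

Player 1 (he) values a good at $t_1\in T_1=\{a,c\}$, where $0<a<c$. Player 2 (she) values it at $t_2\in T_2$, a finite subset of $[0,c]$ that contains $c$. Her lowest value is $\ell$. Values are private and independent, with $p=\Pr(t_1=a)$ and $t_2\sim q$. We write $Q(r)=\Pr(t_2\le r)$ and $\bar Q(r)=\Pr(t_2\ge r)$.

An \emph{outcome} is a triple $(x_1,x_2,\tau)$. Player $i$ receives the good with probability $x_i\geq 0$, where $x_1+x_2\le1$, and player 2 pays $\tau\in\mathbb{R}$ to player 1. Payoffs are $t_1x_1+\tau$ and $t_2x_2-\tau$, discounted by $\delta\in(0,1)$ per period. Perpetual disagreement yields zero. A \emph{mechanism} consists of a finite message set for each player and a map from message pairs to outcomes.

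Each period has four stages. (1) After a public lottery, player 1 is drawn to propose with probability $\alpha\in(0,1)$, and player 2 with probability $\beta=1-\alpha$. (2) The proposer offers a mechanism. (3) The responder either accepts, or rejects with one of $|T_2|$ payoff-irrelevant public messages. (4) After an acceptance, the players observe a public lottery, play the mechanism, and the game ends. After a rejection, the next period begins.

An \emph{equilibrium} is a perfect Bayesian equilibrium. Every type of each player behaves optimally at every history. The belief about a player changes only when that player moves. It follows Bayes' rule if the move has positive probability under the current belief, and is otherwise unrestricted.\footnote{Players randomize over at most countably many mechanisms, and expected payoffs are required to be finite.} Let $E_\delta(p,q)$ be the set of interim equilibrium payoffs $u=(u_1,u_2)\in\mathbb{R}^{T_1}\times\mathbb{R}^{T_2}$.

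\subsection{Equilibrium Payoffs}

An \emph{allocation} $x$ assigns probabilities $(x_1,x_2)$ to each pair of types. Let $y_i(t)$ be the resulting interim probability that type $t$ of player $i$ gets the good. A payoff $u$ is \emph{incentive feasible}, written $u\in F(p,q)$, if for some allocation
\begin{align}
u_i(t')&\ge u_i(t)+(t'-t)\,y_i(t)\qquad\text{for all $i$ and all } t,t'\in T_i, \tag{IC}\\
\E[u_1(t_1)+u_2(t_2)]&=\E[t_1x_1+t_2x_2]. \tag{BB}
\end{align}
These are exactly the truthful payoffs of incentive compatible direct mechanisms.\footnote{Given (IC) and (BB), let $\tau_i(t)=u_i(t)-ty_i(t)$ and use the transfer $\tau_1(t_1)-\tau_2(t_2)-\E\tau_1$.} Every equilibrium payoff is incentive feasible, as one sees by taking expected discounted allocations.

A player's \emph{monopoly payoff} is what he earns by owning the good and posting the best price:
\[
M_1(t;q)=t+\max_{r\in T_2}(r-t)\bar Q(r),\qquad M_2(t;p)=\max\{a,N(t)\},
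\]
where $N(t)=pt+(1-p)c$ is player 2's payoff from the price $c$. The \emph{random monopoly payoffs} are $\alpha M_1$ and $\beta M_2$.

We need one condition on the prior. For $t\in T_2$ above $\ell$, let $t^-$ be the next lower type. Define the virtual cost $k(t)=t+(t-t^-)Q(t^-)/q(t)$, with $k(\ell)=\ell$. A full-support prior $q$ satisfies the \textbf{low-price condition} if there are $\hat t,r\in T_2$ such that $Q(\hat t)>\alpha$ and, with $\psi=\max_{t\le\hat t}k(t)$,
\begin{equation}
\psi<r\le a\quad\text{and}\quad (r-\psi)\bar Q(r)>(t-\psi)\bar Q(t)\ \text{ for all } t\in T_2,\ t>a. \tag{LP}
\end{equation}
The number $\psi$ bounds the cost of buying the good back from player 2's lowest types. The condition says that a seller with this cost would post a price no higher than $a$.

The priors satisfying (LP) form an open set. This set is nonempty whenever two of player 2's types are at most $a$: take $q(\ell)>\alpha$, so that $\psi=\ell$, and put little weight above $a$. With three types $\ell<m\le a<c$, it is enough that $q(\ell)>\alpha$ and $q(m)(m-\ell)>q(c)(c-m)$.

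\begin{theorem}\label{thm}
Let $0<p<1$, and let $q$ satisfy the low-price condition. As $\delta\to1$, the set $E_\delta(p,q)$ converges in the Hausdorff metric to the set $V(p,q)$ of payoffs $u$ such that:
\begin{enumerate}[label=(\roman*)]
\item $u$ is incentive feasible,
\item $u_1(t)\ge\alpha t$ for all $t\in T_1$, and
\item $u_2(t)\ge\beta M_2(t;p)$ for all $t\in T_2$.
\end{enumerate}
\end{theorem}

The main content of Theorem~\ref{thm} is that type $a$ can be held to $\alpha a$. This is what he would get if he could never sell. Yet every type of player 2 above $a$ would pay him more than the good is worth to him, and he may propose any mechanism to collect that rent.

Two threats stop him. Suppose his offer leaves him a rent, and player 2's beliefs adjust so that both of his types gain equally from it. Incentive compatibility then forces type $a$ to part with the good with probability at least $\beta$. He can extract rent from high types only by withholding the good from middle types, so it ends up with low types or with nobody. Under (LP) this is wasteful enough that some continuation equilibrium is better for \emph{every} type of player 2, and she rejects.

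Suppose instead that his offer serves the middle types. Then high types pay no more than middle types, and any rent comes from types below $a$ as well. Those types can reject and announce that their values are low. Against them player 1 has no monopoly rent, so they are indeed offered the same terms later, and he is left with $\alpha t_1$. The argument needs low, middle and high types, which is why it has no counterpart with two.

\subsection{Discussion of Assumptions}

\paragraph{Beliefs.} After a deviation, a player may put weight on a type that he had ruled out. Our construction uses this freedom: player 2's deviations may be attributed to her highest type even after she has announced a low value. We do not study refinements that forbid such revisions.

\paragraph{Messages, Lotteries and Disagreement.} Messages let low types separate from other rejecting types. Public lotteries make sets of continuation payoffs convex. We also let a mechanism leave the good unallocated, just as disagreement does. The proofs use all three conventions. None of them affects on-path behavior in the equilibria with immediate agreement, except that the target payoff may itself call for some waste.

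\paragraph{Types and Priors.} Player 1's two types and the common highest value make player 2's worst payoff explicit. The low-price condition is used only to bring player 1 down to $\alpha t_1$. We do not characterize the equilibrium set when it fails, or when both players have many types.

\section{Applications}

\subsection{Indeterminacy and the Random Monopoly Bound}

\begin{corollary}\label{cor}
Under the assumptions of Theorem~\ref{thm}, each player's limit ex ante payoffs form a nondegenerate interval. Moreover, some limit payoff gives type $a$ exactly $\alpha a$, which is strictly less than $\alpha M_1(a;q)$.
\end{corollary}

Both of P\k{e}ski's two-type conclusions therefore fail once a single type is added. They fail on an open set of priors and for every division of bargaining power.

\paragraph{Example.} Let $T_1=\{1,2\}$ and $T_2=\{0,1,2\}$, with $\alpha=p=\frac12$ and $q=(0.6,\,0.25,\,0.15)$. Condition (LP) holds with $\psi=0$ and $r=1$, because $0.4>0.3$. The random monopoly payoffs are $(0.575,1)$ for player 1 and $(0.5,0.75,1)$ for player 2. Their means are $0.7875$ and $0.6375$, and the first-best surplus is $1.575$.

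Suppose a fair coin either gives the good to player 1 or lets player 2 offer it at the price $2$. Then $u_1=(0.5,1)$ and $u_2=(0.5,0.75,1)$. Alternatively, let player 1's high type always get the good, and let his low type cede it to player 2's three types with probabilities $0$, $\frac12$ and $1$. This efficient allocation supports the same $u_2$ together with $u_1=(0.575,1.3)$. Both payoffs lie in $V$, and they are extreme for player 1. His limit ex ante payoffs are therefore exactly $[0.75,0.9375]$. At the lower end, about $12\%$ of the surplus is lost. \hfill$\blacksquare$

\subsection{Delay}

Mechanism offers can reproduce at once any screening that delay could achieve. Nevertheless, delay occurs in equilibrium.

\begin{proposition}\label{prop:delay}
Under the assumptions of Theorem~\ref{thm}, there is $\lambda<1$ with the following property. For every $\delta$ close enough to one, some equilibrium has no agreement in the first $n$ periods, where $\delta^n\le\lambda$.
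\end{proposition}

Both players know how the dispute will be settled, and both would gain from settling now. Neither makes a serious offer, because doing so would lead to his or her worst payoff.

\subsection{What Holds at Every Prior}

\begin{proposition}\label{prop:all}
For all beliefs $(p,q)$ and all $\delta$, every equilibrium payoff satisfies (i)--(iii) of Theorem~\ref{thm}. Moreover, some equilibrium gives every type of both players at least its random monopoly payoff.
\end{proposition}

Random monopoly payoffs are thus always compatible with equilibrium. They remain a guarantee for the player who faces two types, but not for the player who faces three.

\section{Conclusion}

Allowing bargainers to propose mechanisms does not make two-sided bargaining determinate. With one type more than in the known uniqueness result, the equilibrium set can be as large as two simple lower bounds permit. Several questions remain. What is the equilibrium set when both players have many types? Which restrictions on beliefs, if any, restore uniqueness? And would they select Myerson's (1984) solution?

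\appendix
\section{Proofs}

\subsection*{Preliminaries}

Write $\pi_i$ for the belief about player $i$, and $j$ for the other player. Let $\beta_1=\alpha$, $\beta_2=\beta$ and $\bt=(a,c)$. For $\mu\in[0,1]$ let $\mu\cdot u_1=\mu u_1(a)+(1-\mu)u_1(c)$. A scalar added to a vector is added to each coordinate. Unless otherwise indicated, $\E$ integrates over $t\sim q$.

The set $F(p,q)$ is convex, has a closed graph, and is preserved by lump-sum transfers and by scaling toward zero. If $u\in F$, each $u_i$ is convex with slopes in $[0,1]$. Nonnegative elements of $F$ are at most $2c$. We use three further facts.

\begin{enumerate}[label=(F\arabic*)]
\item Let $u\in F$, and let $U\ge u_i$ be convex with slopes in $[0,1]$ and equal to $u_i$ on the support of $\pi_i$. Then $(U,u_j)\in F$. Indeed, give each type outside the support the good with a constant probability equal to a subgradient of $U$. This does not affect $y_j$.

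\item If $u\in F$, then $\pi_i\cdot u_i+\min_{t\in\operatorname{supp}\pi_j}u_j(t)\le\pi_i\cdot M_i$ (Myerson, 1981; Yilankaya, 1999). With $\bar\varphi_j$ the ironed virtual value of $j$, the left side is at most the expectation of $t_ix_i+\bar\varphi_jx_j$. The right side is the expectation of $\max\{t_i,\bar\varphi_j\}$.

\item Let $p>0$ and $\varphi=c-(c-a)/p$, so that $N(\varphi)=a$ and $M_2(t)=N(\max\{t,\varphi\})$. For $\max\{\varphi,0\}\le\xi\le a$, let $\mu=p(c-\xi)/(c-a)\in[p,1]$. Then $\mu\cdot\bt=N(\xi)$, and every $u\in F(p,q)$ satisfies
\begin{equation}\label{eq:L}
\mu\cdot u_1+q\cdot u_2\le N(\xi)+\E\big[(t-\xi)\,p\,x_2(a,t)-(c-t)(1-p)\,x_2(c,t)\big].
\end{equation}
To see this, note that (IC) gives $p\cdot u_1\ge\mu\cdot u_1+p(a-\xi)y_1(a)$. Substitute in (BB) and use $x_1\le1-x_2$.
\end{enumerate}

\subsection*{Proof of Theorem~\ref{thm}}

\subsubsection*{Only if $\Rightarrow$}

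We show that $E_\delta(p,q)\subseteq V(p,q)$ for all beliefs and all $\delta$. Equilibrium payoffs are nonnegative, since a player can always reject and offer the null mechanism, which selects $(0,0,0)$.

Let $h$ be the direct mechanism in which a player who reports $m$ gets the good with probability $m/(2c)$ and pays $m^2/(4c)$ to the other. Truth-telling yields a nonnegative payoff, and type $t$ loses $(t-m)^2/(4c)$ by reporting $m$. Mixing in $h$ with a small probability makes weak incentives strict. In particular, for every $\eps>0$ there is a mechanism, \emph{$i$'s monopoly}, all of whose equilibria give $i$ at least $M_i-\eps$ and $j$ at least zero, at all beliefs. In it, $i$ names a price, $j$ buys if her report is at least that price, and $h$ is used with small probability.

\paragraph{Step 1: Offers that cannot be refused.}

\begin{lemma}\label{lem:offer}
Let $b(t_i,\pi_j)$ be bounded and convex in $\pi_j$. Let $b^0$ be a constant that bounds $i$'s equilibrium payoffs from below at all beliefs. Suppose a function $R(t_j,\pi_i)$ satisfies the following at all beliefs.
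\begin{enumerate}[label=(\alph*)]
\item If $u\in F$ and $u_i\ge\max\{b,b^0\}$, then $u_j(t_j)\le R$ for some $t_j$ in the support of $\pi_j$.
\item For each $\eps>0$ there are mechanisms $\Gamma$ and $\Gamma'$, not depending on beliefs, as follows. Every equilibrium of $\Gamma$ gives $i$ at least $b-\eps$ and $j$ at least $R-\eps$. Every equilibrium of $\Gamma'$ gives $i$ at least $b/\beta_i-\eps$ and $j$ at least zero.
\end{enumerate}
Then $u_i\ge b$ in every equilibrium of the bargaining game.
\end{lemma}

\begin{proof}
Let $d$ be the supremum of $(b-u_i)^+$ over all types, beliefs and equilibria. By rejecting, $i$ secures $\delta(b-d)$ as a responder. Convexity of $b$ covers any information revealed by $j$'s offer.

As a proposer, $i$ can offer the following. The players send messages for both mechanisms, $\Gamma$ is used with probability $\delta$ and $\Gamma'$ otherwise, and $i$ pays $j$ an extra $\delta d+2\eps$. Accepting gives every type of $j$ more than $\delta(R+d)$, with $R$ evaluated at the belief that follows the offer. Suppose some rejection message had positive probability, with continuation payoff $w$. Then $(w_i+d,w_j-d)$ meets the hypothesis of (a) at the updated beliefs. So some type that sends this message gets at most $\delta(R+d)$, a contradiction.

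The offer is therefore accepted with probability one, and $i$ gets at least $\delta(b-d)+(1-\delta)b/\beta_i-3\eps$. Averaging over the two roles and letting $\eps\to0$ gives $u_i\ge b-\delta d$. Hence $d\le\delta d$, and $d=0$.
\end{proof}

\paragraph{Step 2: Bounds obtained by selling the right to be a monopolist.}
Take $b=\beta_ia$ and $R=M_j-\beta_ia$. Condition (a) follows from (F2). Let $\Gamma$ be $j$'s monopoly, for which $j$ pays $\beta_ia$. In $\Gamma'$, player 1 gets the good, and pays $a$ if $i=2$. Thus $u_1\ge\alpha a$ and $u_2\ge\beta a$.

Next take $i=1$, $b=M_1-\beta c$ and $R=\beta c$. Again (a) follows from (F2). Let $\Gamma$ be player 1's monopoly, for which he pays $\beta c$. Let $\Gamma'$ be his monopoly, which suffices because $M_1\le c$ implies $b/\alpha\le M_1$. Thus $u_1(c)\ge\alpha c$, and (ii) is proved.

For (iii), it remains to apply Lemma~\ref{lem:offer} with $i=2$, $b=\beta N$ and $b^0=\beta a$. We take $\Gamma'$ to be player 2's monopoly. Steps 3 and 4 supply $R$ and $\Gamma$.

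\paragraph{Step 3: The bound $R$.}
A \emph{menu} is a pair $z:T_2\to[0,1]$, $v:T_2\to\mathbb{R}$ such that $v(t')\ge v(t)+(t'-t)z(t)$ and $v(t)\ge\beta t$ for all $t,t'$. For $\xi\in[0,a]$ let $\lambda_\xi=(c-a)/(c-\xi)$, and define
\[
\Pi(\xi)=\max_{(z,v)}\big\{\xi+\E[(t-\xi)z(t)-v(t)]\big\},\qquad
P(q)=\min_{\xi\in[0,a]}\big\{\lambda_\xi\Pi(\xi)+(1-\lambda_\xi)\alpha c\big\}.
\]
The function $P$ is continuous. Set $R(a,q)=P(q)$ and $R(c,q)=\alpha c$.

The menu $z=\beta+\alpha\mathbf{1}[t\ge r']$, $v=\beta t+\alpha(t-r')^+$, with the best price $r'$, shows that $\Pi(\xi)\ge\alpha M_1(\xi)$. Since $\lambda_\xi\xi+(1-\lambda_\xi)c=a$,
\begin{equation}\label{eq:H}
\lambda_\xi\alpha M_1(\xi)+(1-\lambda_\xi)\alpha c=\alpha a+\alpha(c-a)\max_{r'\in T_2}\frac{r'-\xi}{c-\xi}\,\bar Q(r')=:H(\xi).
\end{equation}
The function $H$ is nonincreasing. If $\xi^*$ attains the minimum defining $P$, then $P\ge H(\xi^*)\ge\alpha a$.

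We now verify (a). Let $u\in F(p,q)$ with $u_2\ge\beta M_2$. If $p=0$, then $u_1(c)\le c-\beta c$, as required. For $p>0$, define
\[
z(t)=\min\{1,y_2(t)/p\},\qquad pv(t)+(1-p)\beta c=\min_{t'\le t}\{u_2(t')+p(t-t')\}.
\]
The right side is $u_2$ with its slopes capped at $p$. It is at least $\beta M_2$, because the slopes of $M_2$ are at most $p$. So $(z,v)$ is a menu, and $v(t)\ge\beta\max\{t,\varphi\}$. The integrand in \eqref{eq:L} is at most $(t-\xi)pz(t)$, as one checks separately for $t\ge\xi$ and $t<\xi$. Hence
\begin{equation}\label{eq:cap}
\mu\cdot u_1\le(1-p)\alpha c+p\big\{\xi+\E[(t-\xi)z(t)-v(t)]\big\},\qquad \mu=p/\lambda_\xi.
\end{equation}
If $\xi^*\ge\varphi$, take $\xi=\xi^*$. The right side is at most $\mu P+(1-\mu)\alpha c$. Since $\mu=1$ when $p=1$, this gives (a).

If $\xi^*<\varphi$, take $\xi=\varphi$, so that $\mu=1$ and $\lambda_\varphi=p$. We claim that the braces in \eqref{eq:cap} are at most $\alpha M_1(\varphi)$; this is the one-sided bound of P\k{e}ski (2022). Let $e(t)=(t-\varphi)z(t)-v(t)+\beta\varphi$, which is nonpositive for $t\le\varphi$. We must show that $\E e\le\alpha(M_1(\varphi)-\varphi)$. This is clear if $e\le0$. Otherwise let $t_0>\varphi$ be the lowest type with $e(t_0)>0$. Then
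\[
0<e(t_0)\le(t_0-\varphi)(z(t_0)-\beta),\qquad e(t)-e(t^-)\le(t-\varphi)(z(t)-z(t^-))\quad\text{for } t>t_0 .
\]
Sum by parts and use $(t-\varphi)\bar Q(t)\le M_1(\varphi)-\varphi$. This gives $\E e\le(M_1(\varphi)-\varphi)(z(c)-\beta)$, proving the claim. Thus $u_1(a)\le H(\varphi)\le H(\xi^*)\le P$.

\paragraph{Step 4: The mechanism $\Gamma$.}
Fix a belief $\hat q$, and take expectations with respect to it. Consider the linear program
\[
\max\ A:=a\chi+\E[tz(t)-v(t)]\quad\text{s.t.}\quad A+(c-a)\chi\le\alpha c,
\]
over menus $(z,v)$ and $\chi\in[0,1-\E z]$. It is feasible, with $z=\beta$, $v=\beta t$ and $\chi=\alpha$. Its value is $P(\hat q)$ by duality. Indeed, a multiplier $1-\lambda_\xi$ on the displayed constraint yields the dual value $\lambda_\xi\Pi(\xi)+(1-\lambda_\xi)\alpha c$ for $\xi\in[0,a]$. Multipliers above one yield $+\infty$. The remaining ones make $\chi=0$ optimal and yield at least the value at $\xi=0$, because $\Pi(0)\le\alpha c$. At a solution, $A\ge0$ implies $v\le2c$.

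A solution defines a direct mechanism. If player 1 reports $c$, he gets the good and pays $\beta c$. If he reports $a$, player 2 faces the menu $(z,v)$, and he receives a fixed fraction of the remainder, chosen so that his expected probability is $\chi$. Truth-telling is dominant for player 2. At $\hat q$ it is optimal for type $c$ by the constraint, and for type $a$ because $P\ge\alpha a\ge a-\beta c$.

Define a \emph{fallback} $o(m_1)$, depending only on player 1's report. After the report $c$, he gets the good and pays $\beta c$. After the report $a$, he gets it with probability $\alpha$ and she with probability $\beta$, without payment. Truth-telling is optimal in $o$ and gives player 2 an expected payoff of $\beta N$.

Mix the direct mechanism with $h$, using weight $\eps$, and add a payment of $\eps c$ to player 2. Against either report of player 1, she now strictly prefers the truth to any lie and to the fallback. At all beliefs near $\hat q$, he strictly prefers the truth and gets at least $R-O(\eps)$. Here and below, the implied constants depend only on $c$. By compactness there are finitely many such mechanisms $f^1,\dots,f^L$, one of which is \emph{suited} in this sense to any given $q$.

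In $\Gamma$, player 1 names an index. That index is used with probability $1-\eps$, and a uniformly drawn index is used otherwise. For each index $l$, each player $i$ submits reports $m_i^0,\dots,m_i^K$. Player 2 may replace any report other than $m_2^0$ by a veto. If $l$ is used:
\begin{itemize}
\item with probability $\eps$ the outcome is $h(m^0)$;
\item for each $n=1,\dots,K$, with probability $(1-\eps)/K$ the outcome is $f^l(m^n)$, or $o(m_1^0)$ if $m_2^n$ is a veto;
\item a player whose list departs from his own $m_i^0$, and does so no later than the other's list departs from $m_j^0$, pays the other a fine $\gamma$.
\end{itemize}
Choose $\gamma>0$ so that $2\gamma$ is less than $\eps$ times the smallest loss from lying in $h$. Choose $K$ so that $\gamma\ge2B/K$, where $B$ bounds all payoff differences in $f^1,\dots,f^L$ and $o$.

Consider any equilibrium of $\Gamma$ at any beliefs. Every index is used with positive probability, and every $m_i^0$ is truthful. Indeed, switching to the truth gains more than $2\gamma$ in $h$, does not hurt in $o$, and costs at most $2\gamma$ in fines. By always vetoing, player 2 therefore gets at least $\beta N-O(\eps)$.

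Let $l$ be suited to $q$, and suppose all reports for $l$ before round $n$ are truthful. Consider a type whose report in round $n$ is not, and replace that report by the truth. Let $D(t_j)$ be the gain from doing so in that round against a truthful opponent of type $t_j$. If the opponent is truthful in round $n$, the fines do not worsen, and the gain is at least $(1-\eps)D(t_j)/K$. If the opponent is not, the fines improve by $\gamma$, so the gain is at least $\gamma-B/K\ge(1-\eps)D(t_j)/K$. The expectation of $D$ is positive, so the change is profitable. By induction, all reports for $l$ are truthful. Naming $l$ and reporting truthfully thus gives player 1 at least $R-O(\eps)$.

This verifies (b). Hence $u_2\ge\beta N$, which with Step 2 proves (iii).

\subsubsection*{If $\Leftarrow$}

Let $s_1=\delta\beta$ and $s_2=1-\delta\alpha$, so that $\alpha s_1+\beta s_2=\beta$. We construct three families of payoffs and show that their union is self-generating, in the manner of Abreu, Pearce and Stacchetti (1990).

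\paragraph{Step 1: Responses and deterrence.}
Let $\W(p,q)\subseteq F(p,q)$ be sets of nonnegative payoffs. Suppose $i$ offers a mechanism $G$ when the belief about $j$ is $\pi_j$. A \emph{$\W$-response} specifies:
\begin{itemize}
\item a belief $\pi_i$, a strategy for $j$, and beliefs about $j$ after each reply that obey Bayes' rule;
\item a lottery over equilibria of $G$ after acceptance, and a payoff in $\W$ after each rejection message, both at the updated beliefs;
\end{itemize}
such that every type of $j$ replies optimally. The overall payoff $u$ of a response lies in $F$ at the beliefs $(\pi_i,\pi_j)$. Its allocation is the mixture of the allocations following the replies, with those after a rejection multiplied by $\delta$.

A vector $U$ \emph{deters} $i$ at $\pi_j$ if every $G$ has a $\W$-response with $u_i\le U$. Any larger vector then deters as well. A payoff $w\in\W(p,q)$ is \emph{supported} if $w=\alpha w^1+\beta w^2$, where each $w^i\in F(p,q)$ satisfies $w^i_j\ge\delta w_j$ and $w_i^i$ deters $i$.

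If every element of $\W(p,q)$ is a convex combination of supported elements, for all $(p,q)$, then $\W\subseteq E_\delta$. The public lottery selects a supported $w$. All types of the proposer $i$ offer a direct mechanism for $w^i$, which is accepted and played truthfully. A rejection leaves beliefs unchanged and is followed by $w$. Any other offer meets a deterring response. No one-shot deviation is profitable. Longer deviations are not profitable either. Continuation payoffs are nonnegative, so deterrence bounds a deviator's expected payoff from agreement in any one period by $2c$, and distant periods are negligible.

\begin{lemma}\label{lem:fix}
Let $\W$ have nonempty convex values and a closed graph. Let $U\in\mathbb{R}^{T_i}$ be convex with slopes in $[0,1]$. For all $G$ and $\pi_j$ there is a $\W$-response such that every type in the support of $\pi_i$ maximizes $u_i-U$. If $\eps$ is the maximum, then $(U+\eps,u_j)\in F$.
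\end{lemma}

\begin{proof}
We use one rejection message and treat the others identically. Consider tuples consisting of $\pi_i$, acceptance probabilities for $j$'s types, beliefs $\pi_j^A$ and $\pi_j^R$, and payoffs $g$ and $w$. A tuple determines the masses of types who accept and reject. It also determines $u_j=\max\{g_j,\delta w_j\}$, and $u_i$ as the mass-weighted sum of $g_i$ and $\delta w_i$.

Map the tuple to the set of tuples in which $\pi_i$ is supported on $\arg\max(u_i-U)$, the acceptance probabilities are optimal, $\pi_j^A$ and $\pi_j^R$ obey Bayes' rule where it applies, $g$ is in the convex hull of the equilibrium payoffs of $G$ at $(\pi_i,\pi_j^A)$, and $w\in\W(\pi_i,\pi_j^R)$. Each new coordinate is evaluated at the old tuple. Kakutani's theorem gives a fixed point. The last claim is (F1).
\end{proof}

\paragraph{Step 2: A baseline family.}
Fix $q$, and let $F'(p)=\{u\in F(p,q):u_2\ge s_1M_2(\cdot;p)\}$. Let $D(p,q)$ consist of those $u\in F'(p)$ for which there are no $p'$, $u'\in F'(p')$ and $\eps>0$ with $u_1'=u_1+\eps$.

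We first show that $D(p,q)$ is nonempty. For $\sigma\in[0,1]$ let
\[
\Lambda(p,\sigma)=\max\{u_1(a):u\in F'(p),\ u_1(c)-u_1(a)=\sigma(c-a)\}.
\]
This function is finite and upper semicontinuous. It is concave in $\sigma$, and hence lower semicontinuous in $\sigma$. It is also concave in $p$. Given solutions at two beliefs, average the joint distributions of types and outcomes. The constraints $y_1(a)\le\sigma\le y_1(c)$ are preserved, $y_2$ and $u_2$ are averaged, (BB) is linear, and $M_2$ is convex in $p$. So $J(\sigma)=\arg\max_p\Lambda(p,\sigma)$ is a nonempty interval with a closed graph.

If $\sigma=0$, then $y_1(a)=0$ and the surplus is at most $\E N$. Hence $\Lambda(p,0)\le(1-s_1)\E N\le(1-s_1)c=\Lambda(0,0)$, and $0\in J(0)$.

If $\sigma=1$, then (BB) gives $u_1(a)+q\cdot u_2\le\E[a(1-y_2)+ty_2]$. At the belief $p=1$ this bound is attained with the same $y_2$ and $u_2$, and $M_2(\cdot;1)\le M_2(\cdot;p)$. Hence $1\in J(1)$.

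The union of the sets $J(\sigma)$ is connected, so every $p$ lies in some $J(\sigma)$. A solution of $\Lambda(p,\sigma)$ then belongs to $D(p,q)$.

Next, every $u\in D(p,q)$ has $u_1\ge(1-s_1)M_1$. The sets $\{u'\in F'(p'):u_1'\ge(1-s_1)M_1\}$ are convex, have a closed graph in $p'$, and contain a mixture of the two monopolies. By Kakutani's theorem there are $p'$ and $u'$ in the corresponding set such that $p'$ is supported on the maximizers of $u_1'-u_1$. By (F1) and the definition of $D$, the maximum is not positive.

Let $\bar D$ be the correspondence whose graph is the closure of the graph of $D$. Let $\W_0(p,q)$ be the convex hull of the payoffs
\begin{equation}\label{eq:base}
w=\frac{\alpha u+\beta(1-\delta)u^*}{1-s_1},\qquad u\in\bar D(p,q),\quad u^*\in F(p,q),\quad u^*_1\ge0,\quad u^*_2=M_2 .
\end{equation}
The two weights sum to one. The correspondence $\W_0$ satisfies the assumptions of Lemma~\ref{lem:fix}, and its elements satisfy
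\begin{equation}\label{eq:RM}
w_1\ge\alpha M_1,\qquad w_2\ge\beta M_2 .
\end{equation}

\paragraph{Step 3: The vector $s_2M_2$ deters player 2, and the baseline is supported.}
Apply Lemma~\ref{lem:fix} to $\W_0$ and $U=s_2M_2$. We obtain a belief $q'$ and $(u_1,s_2M_2+\eps)\in F(p,q')$. By \eqref{eq:RM}, $u_1\ge(1-s_2)M_1(\cdot;q')$. We show that $\eps\le0$.

This is immediate from (BB) if $p=0$. Otherwise use \eqref{eq:L} with $\xi=\max\{\varphi,0\}$. For $t<c$, the constraint that type $c$ not mimic $t$ gives $y_2(t)\le s_2p$. So the integrand at $t$ is at most $s_2p(t-\xi)^+=s_2(M_2(t)-N(\xi))$. At $t=c$ it is at most $c-N(\xi)$. Therefore
\[
\mu\cdot u_1+\eps\le(1-s_2)\big[(1-q'(c))N(\xi)+q'(c)\,c\big]\le(1-s_2)\,\mu\cdot M_1\le\mu\cdot u_1 ,
\]
where the middle inequality holds because player 1 can post the price $c$.

If $u\in D(p,q)$, then $u_1$ deters player 1 at $q$. Indeed, the response from Lemma~\ref{lem:fix} gives player 2 at least $s_1M_2$, so $\eps\le0$ by the definition of $D$. The same holds for $u\in\bar D(p,q)$, since for a fixed $G$ a limit of these responses is a $\W_0$-response.

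Now take $w$ as in \eqref{eq:base}, and let $w^1=u$ and $w^2=\delta w+(1-\delta)u^*$. Then $w=\alpha w^1+\beta w^2$, with $w_1^2\ge\delta w_1$ and $w^2_2\ge s_2M_2$. Also, $u_2\ge s_1M_2$ gives $\delta w_2\le(\delta\alpha+1-\delta)u_2/(1-s_1)=w^1_2$. So $w$ is supported.

\paragraph{Step 4: Continuations after player 2 announces a low value.}
Fix $\eta>0$ and $\rho\in(\beta,1)$ with $c(\rho-\beta)<\eta$. Assume $\delta$ is large enough that $s_2\le\rho$. Let $I=T_2\cap(\ell,a]$. For $m\in I$, let $q^m$ put probability $\rho$ on $m$ and $1-\rho$ on $\ell$. Call $\nu\in\mathbb{R}^{T_2}$ \emph{admissible} for $(p,m)$ if $\Sigma:=N(m)-q^m\cdot\nu\ge0$ and
\begin{equation}\label{eq:adm}
\nu(t)=\max\{\nu(\ell),\ \nu(m)+p(t-m)/\rho,\ M_2(t)\}\qquad\text{for all } t\in T_2 .
\end{equation}

For admissible $\nu$ and $s\le\rho$, the payoff $w(s)=((1-s)\bt,\,s\nu)$ lies in $F(p,q^m)$. Type $c$ of player 1 always gets the good. Against type $a$, type $m$ gets it with probability $s/\rho$ and type $\ell$ never does. Type $a$ gets it with expected probability
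\begin{equation}\label{eq:burn}
y_1(a)=1-s-\frac{s\Sigma}{pa},
\end{equation}
and the rest is unallocated. This probability is nonnegative, since $\nu\ge N$ gives $\Sigma\le(1-\rho)p(m-\ell)\le(1-s)pa$. (If $p=0$, then $\Sigma=0$ and we omit the last term.) The surplus is $(1-s)\,p\cdot\bt+sN(m)-s\Sigma$, so (BB) holds. By \eqref{eq:adm}, $s\nu$ is convex with slopes in $[0,1]$, and has subgradients $0$ at $\ell$ and $sp/\rho$ at $m$. So (IC) holds, with the other types treated as in (F1).

Let $\W_1(p,q^m)$ be the set of payoffs $w(\beta)$, as $\nu$ ranges over admissible vectors. We claim that $(1-s_1)\bt$ deters player 1 at $q^m$, using continuations in $\W_0\cup\W_1$.

Take the $\W_0$-response of Lemma~\ref{lem:fix} for this vector, with belief $p$, and suppose $\eps>0$. By (IC), $y_1(a)\le1-s_1$. Since $m\le a$, the surplus is at most $(1-p)c+p[(1-s_1)a+s_1m]$. So (BB) gives $q^m\cdot u_2\le s_1N(m)$. Set $\nu=u_2/s_1$ at $\ell$ and $m$. There $\nu\ge M_2$, and
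\[
0\le\rho\,(\nu(m)-\nu(\ell))=q^m\cdot\nu-\nu(\ell)\le N(m)-N(\ell)=p(m-\ell).
\]
So \eqref{eq:adm} holds at $\ell$ and $m$, and it extends $\nu$ to an admissible vector.

Form a new response. Keep the belief $p$, and keep the belief and play that follow acceptance. Let every rejection be followed by $q^m$ and $w(\beta)$. Types $\ell$ and $m$ get $\delta\beta\nu=u_2$ by rejecting, so we may have both reject. The other types have probability zero and reply optimally. Player 1 gets $\delta\alpha\bt\le(1-s_1)\bt$, which proves the claim.

It follows that $w(\beta)=\alpha w(s_1)+\beta w(s_2)$ is supported. Each responder gets exactly $\delta$ times his or her payoff in $w(\beta)$. The proposers get $(1-s_1)\bt$ and $s_2\nu\ge s_2M_2$, which deter.

\paragraph{Step 5: Allocations that cannot be improved.}
From now on, $q$ is the prior of Theorem~\ref{thm}. Let $p>0$, and let $x$ be an allocation for $u\in F(p,q)$, where $u_1-\alpha\bt$ is constant. Player 1's constraints then read $y_1(a)\le\alpha\le y_1(c)$. Call $(x,u)$ \emph{improvable} if there are $x'$ and $u_2'\ge u_2$ such that $(x',u_1,u_2')$ satisfies (IC) and the expected surplus strictly exceeds the expected sum of payoffs. We call that difference the \emph{budget}.

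\begin{lemma}\label{lem:improve}
If $(x,u)$ is not improvable, then $y_1(a)=\alpha$, and $pt-u_2(t)$ has a maximizer that is at most $a$.
\end{lemma}

\begin{proof}
Recall that (IC) for player 2 says that the slope of $u_2$ between $t^-$ and $t$ lies in $[y_2(t^-),y_2(t)]$.

Suppose $p<1$, $x_2(c,t)>0$ and $x_2(a,t)<1$. Then type $t$ could receive a little more from type $a$ and less from type $c$, with $y_2(t)$ unchanged. This raises the budget by at least $c-a$ per unit and relaxes player 1's constraints. Hence $z(t):=x_2(a,t)=\min\{1,y_2(t)/p\}$.

Given $z$, any $y_1(a)\le1-\E z$ can be arranged. Call $p(1-\E z-y_1(a))$ the \emph{spare quantity}. A small spare quantity can always be had at a cost to the budget of at most $\psi$ per unit, without lowering $u_2$. This is clear if some is already spare. Otherwise $\E z\ge\beta>1-Q(\hat t)$, so the lowest type $t_0$ with $z(t_0)>0$ is at most $\hat t$. Lower $y_2(t_0)$ by a small $\zeta$, by lowering $z(t_0)$. If $t_0>\ell$ and the slope below $t_0$ equals $y_2(t_0)$, also raise the payoffs of all lower types by $(t_0-t_0^-)\zeta$. This preserves (IC), frees the quantity $q(t_0)\zeta$, and costs at most $k(t_0)q(t_0)\zeta$.

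If $y_1(a)<\alpha$, giving spare quantity to type $a$ gains $a>\psi$ per unit. So $y_1(a)=\alpha$.

Let $t^*$ be the smallest maximizer of $pt-u_2(t)$, and suppose $t^*>a$. The slopes of $u_2$ are below $p$ to the left of $t^*$, and at least $p$ to the right. Hence $z(t)<1$ for $t<t^*$. If $y_2(t^*)<p$, giving spare quantity to $t^*$ preserves (IC) and gains $t^*>\psi$ per unit.

If $y_2(t^*)\ge p$, take $r$ from (LP) and note that $\hat t\le\psi<r$. Raise $y_2$ by a small $\zeta$ on $[r,t^*)$, using spare quantity. Raise $u_2(t)$ by $\zeta[(t-r)^+-(t-t^*)^+]$. This preserves (IC), requires the quantity $\zeta[\bar Q(r)-\bar Q(t^*)]$, and adds $\zeta[r\bar Q(r)-t^*\bar Q(t^*)]$ to the budget. The net gain is at least
\[
\zeta\big[(r-\psi)\bar Q(r)-(t^*-\psi)\bar Q(t^*)\big]>0 .
\]
In both cases $(x,u)$ is improvable, a contradiction.
\end{proof}

\paragraph{Step 6: The vector $U=\alpha\bt+\eta$ deters player 1 at $q$.}
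For all $p$, let
\[
\W_2(p,q)=\{w\in F(p,q):w_1\ge U,\ w_2\ge s_2M_2\},
\]
and let $\W=\W_0\cup\W_1\cup\W_2$. We show that $U$ deters player 1 at $q$ for all $\delta$ close to one. Suppose not. Then there are $\delta_n\to1$ and mechanisms $G_n$ that have no $\W$-response with $u_1\le U$.

\emph{A response in which low types may leave.} For each $n$, we enlarge the fixed point of Lemma~\ref{lem:fix}, applied to $\W_0$, by masses $\theta(m)\ge0$ for $m\in I$. Their total is at most $\bar\theta=\min_tq(t)$. A population $\theta(m)q^m$ rejects with a separate message $m$, and contributes $\theta(m)\delta\alpha\bt$ to $u_1$. The remaining population accepts or rejects as before. Given $p$ and $u_2=\max\{g_2,\delta w_2\}$, define
\[
S(t)=\beta N(t)-\frac{(1-\rho)u_2(\ell)+\rho u_2(t)}{\delta},\qquad \bar S=\max\Big\{0,\ \max_{t>a}S(t)\Big\}.
\]
We require $\theta$ to maximize $\sum_m\theta(m)(S(m)-\bar S)$. Kakutani's theorem still applies.

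The fixed point defines a $\W$-response. Since $u_2\ge s_1M_2$, we have $S(\ell)\le0$. So if $\theta(m)>0$, then $S(m)\ge0$ and $m$ maximizes $S$ over $T_2$. Let $\nu^0=u_2/s_1$, and let $\nu$ be the right side of \eqref{eq:adm} evaluated at $\nu^0$. The vector $\nu^0$ is nondecreasing and at least $M_2$, and $m$ maximizes $pt-\rho\nu^0(t)$. Hence $\nu\le\nu^0$, with equality at $\ell$ and $m$. Thus $\nu$ is admissible, with $\beta\Sigma=S(m)$. Let message $m$ be followed by $q^m$ and $(\alpha\bt,\beta\nu)\in\W_1$. Types $\ell$ and $m$ are willing to send it, and no type gains by doing so. Unused messages are treated as plain rejections.

By assumption, the maximum $\eps_n$ of $u_1^n-U$ is positive. We have $(U+\eps_n,u_2^n)\in F(p_n,q)$, with an allocation $x^n$. Pass to a subsequence along which $p_n,\eps_n,u_2^n,x^n,\theta^n$ converge to $p,\eps,u_2,x,\theta$. Let $u=(U+\eps,u_2)$. Then $u_2\ge\beta M_2$. Also $p>0$, since otherwise (BB) would give $\alpha c+\eta+\beta c\le c$.

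For large $n$, type $a$ is in the support of $p_n$, so $u^n_1$ has slope at most $\alpha$. After each reply, type $a$'s discounted probability of getting the good is at most the slope of player 1's discounted payoff. After message $m$ it is smaller by $\delta_nS(m)/(p_na)$, by \eqref{eq:burn}. Summing over replies and passing to the limit gives
\begin{equation}\label{eq:slack}
y_1(a)\le\alpha-\frac{1}{pa}\sum_{m\in I}\theta(m)S(m),
\end{equation}
where $S$ is now evaluated at the limit, with $\delta=1$.

\emph{The limit is not improvable.} Suppose it is. Mix the improvement, with a small weight, with the allocation $x_1=\alpha$, $x_2=\beta t_2/c$ and player 2's payoff $\beta t_2^2/(2c)$. Then add a small constant to her payoff. We obtain $u_2''>u_2$, with strict incentive constraints for player 2 and a positive budget. Both properties persist at $p_n$ for large $n$, and player 1's constraints do not involve $p_n$. Give player 2 the budget and $\eps$. This yields $w^n\in F(p_n,q)$ with $w^n_1=U$ and $w_2^n\ge u_2''$.

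For large $n$, we have $w^n\in\W_2(p_n,q)$ and $\delta_nw^n_2\ge u_2^n$. Keep the belief $p_n$ and the continuation after acceptance. Let every type reject, and let every rejection be followed by $q$ and $w^n$. This is a $\W$-response to $G_n$ that gives player 1 the payoff $\delta_nU\le U$, a contradiction.

\emph{The low types do leave.} By Lemma~\ref{lem:improve}, $y_1(a)=\alpha$, and some maximizer $t^*$ of $pt-u_2(t)$ is at most $a$. Let $\Phi(y)=\max_t\{ty-u_2(t)\}$. This function is convex with slopes in $[0,c]$, and $\Phi(0)=-u_2(\ell)$. With $z(t)=x_2(a,t)$,
\[
ty_2(t)-u_2(t)\le\Phi(y_2(t))\le\Phi(pz(t))+c(1-p)x_2(c,t).
\]
Substitute this in (BB). Using $y_1(a)=\alpha$, $\E z\le\beta$ and the convexity of $\Phi$, we get
\[
\eta\le(1-p)\beta c+\E\,\Phi(pz)\le(1-p)\beta c+\alpha\Phi(0)+\beta\Phi(p).
\]
On the other hand,
\begin{align*}
\max_tS(t)&=(1-p)\beta c+(1-\rho)\Phi(0)+\rho\,\Phi(p\beta/\rho)\\
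&\ge(1-p)\beta c+\alpha\Phi(0)+\beta\Phi(p)-c(\rho-\beta)\ \ge\ \eta-c(\rho-\beta)\ >\ 0.
\end{align*}
The maximizers of $S$ are those of $(p\beta/\rho)t-u_2(t)$. Since $p\beta/\rho<p$, they are all at most $t^*\le a$. None equals $\ell$, because $S(\ell)\le0$. Hence $\max_{m\in I}S(m)>\bar S$, and $\theta$ puts mass $\bar\theta>0$ on types with $S(m)>0$. By \eqref{eq:slack}, $y_1(a)<\alpha$. This contradiction completes the step.

\paragraph{Step 7: Conclusion.}
For $\delta$ close to one, every $w\in\W_2(p,q)$ is supported with $w^1=w^2=w$, by Steps 3 and 6. With Steps 1--4, this gives $\W\subseteq E_\delta$. Call $u\in V(p,q)$ \emph{strict} if all inequalities in (ii) and (iii) are strict. Since $\eta$ was arbitrary and $s_2\to\beta$, every strict $u$ lies in $E_\delta(p,q)$ for all $\delta$ close to one.

A strict element exists. Run player 1's monopoly with probability $\alpha$ and player 2's with probability $\beta$, breaking ties so that $y_1(c)=1$. The resulting payoff is in $V$. It has $u_1(a)=\alpha M_1(a)>\alpha a$ and $u_1(c)\le\alpha c+\beta(c-a)$, so the slope of $u_1$ is less than one. We can therefore lower $u_1(a)$ slightly and share the proceeds between type $c$ of player 1 and all types of player 2, without violating (IC).

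As $V(p,q)$ is convex, strict elements are dense in it. As it is compact, and contains every $E_\delta(p,q)$, the convergence holds in the Hausdorff metric. \hfill$\blacksquare$

\subsection*{Proof of Corollary~\ref{cor}}
The set $V(p,q)$ is convex, and small lump-sum transfers in either direction keep a strict element inside it. This proves the first claim. For the second, give player 1 the good with probability $\alpha$, and run player 2's monopoly otherwise. The resulting payoff lies in $V(p,q)$. Type $a$ gets exactly $\alpha a$, because player 2's prices are at least $a$. Finally, $M_1(a;q)\ge a+q(c)(c-a)>a$. \hfill$\blacksquare$

\subsection*{Proof of Proposition~\ref{prop:delay}}
Take a strict $u\in V(p,q)$, and $\lambda_0<1$ such that $\lambda_0u$ is also strict. Let $\lambda=(1+\lambda_0)/2$. For $\delta$ close to one, choose $n$ with $\lambda_0\le\delta^n\le\lambda$. In the first $n$ periods the proposer offers the null mechanism, and the responder rejects it without changing beliefs. Play then follows an equilibrium with payoff $u$. Rejecting is optimal because $u\ge0$. A proposer who conforms gets at least $\lambda_0u_i$, which deters by Steps 3 and 6 above. \hfill$\blacksquare$

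\subsection*{Proof of Proposition~\ref{prop:all}}
The ``only if'' part of the proof of Theorem~\ref{thm} does not use any assumption on beliefs or on $\delta$, which gives the first claim. Neither do Steps 1--3 of the ``if'' part. They show that $\W_0(p,q)$ is a nonempty subset of $E_\delta(p,q)$, and its elements satisfy \eqref{eq:RM}. \hfill$\blacksquare$

\section*{References}
\small
\begin{description}[leftmargin=1.5em,itemsep=0pt,font=\normalfont]
\item Abreu, D., and H. Matsushima (1992). Virtual implementation in iteratively undominated strategies: Complete information. \emph{Econometrica} 60, 993--1008.
\item Abreu, D., D. Pearce, and E. Stacchetti (1990). Toward a theory of discounted repeated games with imperfect monitoring. \emph{Econometrica} 58, 1041--1063.
\item Ausubel, L., P. Cramton, and R. Deneckere (2002). Bargaining with incomplete information. In \emph{Handbook of Game Theory}, vol.~3. Elsevier.
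\item de Clippel, G., J. Fanning, and K. Rozen (2022). Bargaining over contingent contracts under incomplete information. \emph{American Economic Review} 112, 1522--1554.
\item Harsanyi, J., and R. Selten (1972). A generalized Nash solution for two-person bargaining games with incomplete information. \emph{Management Science} 18, 80--106.
\item Inderst, R. (2003). Alternating-offer bargaining over menus under incomplete information. \emph{Economic Theory} 22, 419--429.
\item Maskin, E., and J. Tirole (1990). The principal-agent relationship with an informed principal: The case of private values. \emph{Econometrica} 58, 379--409.
\item Maskin, E., and J. Tirole (1992). The principal-agent relationship with an informed principal, II: Common values. \emph{Econometrica} 60, 1--42.
\item Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research} 6, 58--73.
\item Myerson, R. (1983). Mechanism design by an informed principal. \emph{Econometrica} 51, 1767--1797.
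\item Myerson, R. (1984). Two-person bargaining problems with incomplete information. \emph{Econometrica} 52, 461--487.
\item P\k{e}ski, M. (2019). Alternating-offer bargaining with one-sided incomplete information and mechanisms. Working paper, University of Toronto.
\item P\k{e}ski, M. (2022). Bargaining with mechanisms. \emph{American Economic Review} 112, 2044--2082.
\item P\k{e}ski, M. (2024). Bargaining with mechanisms: Two-sided incomplete information. Working paper, University of Toronto.
\item Shaked, A., and J. Sutton (1984). Involuntary unemployment as a perfect equilibrium in a bargaining model. \emph{Econometrica} 52, 1351--1364.
\item Thereze, J., and U. Vaidya (2025). Delegated contracting. arXiv preprint.
\item Yilankaya, O. (1999). A note on the seller's optimal mechanism in bilateral trade with two-sided incomplete information. \emph{Journal of Economic Theory} 87, 267--271.
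\end{description}

\end{document}
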